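# Integrable $Z_n$-Chiral Potts Model: The Exact Rapidity–Momentum Relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the momentum belonging to the rapidity in the McCoy–Roan gap formula of the hermitian integrable $Z_n$-chiral Potts chain, for all $n\ge3$, all chiral angles and all $0\le\lambda<1$. We prove that the resulting dispersion curve gives the one-particle levels of the chain with $N$ sites up to errors exponentially small in $N$. No assumption on the zeros of the transfer matrix is made. The same proof gives levels with any fixed number of particles, together with their scattering phases. The relation conjectured by von Gehlen is correct through first order in $\lambda$ and fails at second order.

## 1. Introduction: Quasiparticles of the $Z_n$-Chiral Potts Chain

Chiral Potts models were proposed by Ostlund and by Huse [1] as lattice models with an incommensurate phase. Their integrable versions [2,3] have spectral parameters on curves of high genus, which has made even the one-particle dispersion curve hard to obtain. We consider, for $n\ge3$, the periodic chain

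$$H=-\sum_{j=1}^N\sum_{k=1}^{n-1}\left(\bar\alpha_k\,\sigma_j^k+\lambda\,\alpha_k\,\Gamma_j^k\Gamma_{j+1}^{n-k}\right),\qquad \bar\alpha_k=\frac{e^{i\varphi(2k/n-1)}}{\sin k\gamma},\quad \alpha_k=\frac{e^{i\phi(2k/n-1)}}{\sin k\gamma}. \tag{1}$$

Here $\gamma=\pi/n$, $\omega=e^{2i\gamma}$, $\sigma|m\rangle=\omega^m|m\rangle$ and $\Gamma|m\rangle=|m+1 \bmod n\rangle$ for $m=0,\dots,n-1$. The operator $\prod_j\sigma_j$ has eigenvalues $\omega^Q$. The shift $\mathcal S$ by one site to the right has eigenvalues $e^{-iP}$.

The chain is integrable if $\cos\varphi=\lambda\cos\phi$. We solve this condition in terms of $\theta=\varphi-\phi$:

$$w=e^{i\theta},\qquad f=f(\theta)=|1-\lambda w|^2,\qquad 1-\lambda w=-i\sqrt f\,e^{i\varphi},\quad 0<\varphi<\pi. \tag{2}$$

This defines a hermitian chain for all $0\le\lambda<1$ and $|\theta|\le\pi$, which includes the usual range $0\le\phi\le\pi$.

At $\lambda=0$ one has $H=2\mathcal N+\text{const}$, where $\mathcal N=\sum_j m_j$. We label levels by analytic continuation in $\lambda$ at fixed $\theta$. Thus $E_0$ is the level issuing from $\mathcal N=0$, and $E_1(P)$ is the unique level of momentum $P$ issuing from $\mathcal N=1$. For given $N$ and small $\lambda$ these are the lowest levels of their sectors.

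The closest earlier results are the following.

- On the superintegrable line $\theta=0$, energies, momenta and Bethe equations are known [4,9]. Kedem and McCoy [11] conjectured that the quasiparticle form of the spectrum persists off this line.
- For general $\theta$, Baxter [6] solved the functional relations of [5] for the ground state of the infinite lattice. McCoy and Roan [7] obtained the $Q=1$ gap as a function of a rapidity $v$.
- Von Gehlen [8] pointed out that the relation between $v$ and $P$ was missing. From symmetries and numerical data he conjectured a formula for $\lambda\to0$, and he observed that it breaks down near $\lambda=1$, $\phi=0$.
- For the two-dimensional model, Baxter [9] and O'Rourke and Baxter [10] treated skewed boundary conditions and obtained the interfacial tension for positive weights.
- For small $\lambda$ there are low-order expansions of the dispersion curve [12], and a general theorem guarantees that an analytic one-particle band exists [13].

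We use the functional relations of [5], Baxter's Wiener–Hopf factorization, and the idea of [7,9,10] that an excitation inserts a polynomial factor into the eigenvalue. The large-lattice solutions rest on assumptions about the zeros of the eigenvalue and about which terms may be dropped. For the hermitian chain these are delicate, because its rapidity lies on a branch cut. Our main work is to prove such statements for all $\lambda<1$.

## 2. The McCoy–Roan gap formula and its momentum

We normalize $v$ as in [8] and put

$$\hat v=\frac{v}{(1-\lambda^2)^{1/n}},\qquad \nu(\theta')=\hat v\,f(\theta')^{1/n},\qquad \nu_p=\nu(\theta),\qquad \ell_v=\log(1-2\nu\cos\gamma+\nu^2).$$

The rapidity–momentum relation is

$$\boxed{\;P(v)=\frac{2\theta}{n}+2\arg\left(1-\omega^{-1/2}\nu_p\right)-\frac{\sin\theta}{\pi}\,\mathcal P\!\!\int_0^\pi\frac{\ell_v(\theta')\,d\theta'}{\cos\theta'-\cos\theta}\;} \tag{3}$$

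where $\mathcal P$ denotes the principal value. The last term is $-\mathcal H\ell_v$, where $\mathcal H$ is the Hilbert transform $e^{ik\theta'}\mapsto-i\,\mathrm{sgn}(k)\,e^{ik\theta}$.

Define

$$\mathcal E(v)=n\sqrt f\;\frac{\partial P}{\partial\theta}\Big|_{v,\lambda}. \tag{4}$$

The transform $\mathcal H$ commutes with differentiation, and $\partial_\theta\log\nu_p=\frac2n\,\mathrm{Im}\,(1-\lambda w)^{-1}$. Therefore

$$\begin{aligned}\mathcal E(v)=2\sqrt f\,\Big\{1&+2\,\mathrm{Im}\frac1{1-\omega^{1/2}/\nu_p}\;\mathrm{Im}\frac1{1-\lambda w}\\ &+\frac{\mathcal P}{\pi}\int_0^\pi\frac{\sin\theta'\,d\theta'}{\cos\theta-\cos\theta'}\;2\,\mathrm{Re}\frac1{1-\omega^{1/2}/\nu}\;\mathrm{Im}\frac1{1-\lambda e^{i\theta'}}\Big\}.\end{aligned}$$

This is exactly the McCoy–Roan gap, in the form of eq. (8) of [8].

**Theorem.** *Let $n\ge3$, $|\theta|\le\pi$ and $0\le\lambda\le\lambda_0<1$.*

*(a) $P(v)$ is an increasing analytic diffeomorphism from $\mathbb R\cup\{\infty\}$ onto $\mathbb R/2\pi\mathbb Z$.*

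*(b) There are positive constants $c,C,N_0$, depending only on $n$ and $\lambda_0$, such that for $N\ge N_0$ and every $p\in\frac{2\pi}N\mathbb Z$*

$$|E_1(p)-E_0-\mathcal E(v)|\le C\lambda^{cN},\qquad\text{where } P(v)=p. \tag{5}$$

*(c) Let $m\ge2$ and let $p_1,\dots,p_m$ be distinct modulo $2\pi$. The constants may now also depend on these. For $N\ge N_0$ there is a level $E$ issuing from $\mathcal N=m$ with the following property. For each $\lambda$ there are $v_k\in\mathbb R\cup\{\infty\}$ with $P(v_k)=p_k+O(N^{-1/2})$ and*

$$e^{iNP(v_k)}=\prod_{l\ne k}\frac{\omega v_k-v_l}{v_k-\omega v_l}, \tag{6}$$

*such that the level has momentum $\sum_kP(v_k)$ and $|E-E_0-\sum_k\mathcal E(v_k)|\le C\lambda^{cN}$.*

The scattering factor in (6) is the one known from the superintegrable line. In terms of rapidities it is therefore independent of $\lambda$ and $\theta$.

Section 3 collects exact identities. Section 4 proves the basic inequality and part (a), and Section 5 proves (b) and (c).

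## 3. Functional relations for the finite chain

For $0<\lambda<1$ let $q=(x,y,\mu)$ lie on the irreducible curve

$$x^n=1-\lambda z,\qquad y^n=1-\lambda/z,\qquad z=\mu^n,$$

and put $t=xy$. The point $q_p=(x_p,y_p,\mu_p)$ has $\mu_p=e^{i\theta/n}$ and principal roots $x_p=y_p^*$, so $t_p=f^{1/n}$. The weights

$$V(r)=\prod_{i=1}^r\frac{\mu}{\mu_p}\,\frac{y-\omega^ix_p}{y_p-\omega^ix},\qquad U(k)=\prod_{i=1}^k\mu\mu_p\,\frac{y_p-\omega^{i-1}y}{x-\omega^ix_p}$$

have period $n$. They define the transfer matrix

$$T(q)\,|\{m_j\}\rangle=\sum_{k_1,\dots,k_N\in Z_n}\ \prod_jU(k_j)V(m_j-k_j)\;|\{m_j-k_j+k_{j-1}\}\rangle. \tag{7}$$

Up to inverting $\mu$ and rescaling $x$ and $y$, the functions $V(r)$ and $U(-k)$ are the weights $W(r)$ and $\overline W(k)$ of [3] with modulus $k'=\lambda$. In the sector $Q$, (7) is their row transfer matrix with skewed boundary conditions, written in differences of neighbouring spins. We take from the literature the consequence of the star–triangle relation that **all $T(q)$ commute** [3,9].

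Directly from the weights,

$$\begin{gathered}T(q_p)=1,\qquad T(y_p,\omega x_p,1/\mu_p)=\mathcal S,\\ T(x,y,\omega\mu)=\omega^QT(q),\qquad \mathcal S\,T(q)^\dagger=T(x^*,\omega y^*,\mu^*).\end{gathered} \tag{8}$$

Next differentiate the weights at $q_p$. Use $\omega^{1/2}x_p/y_p=e^{2i\varphi/n}$ and expand $1/(y_p-\omega^ix_p)$ as a finite geometric series. For $1\le k\le n-1$ this gives

$$2\sqrt f\,\mu\partial_\mu U(k)=-\lambda\alpha_{n-k},\qquad 2\sqrt f\,\mu\partial_\mu V(r)=-\sum_{l=1}^{n-1}\bar\alpha_l(\omega^{rl}-1).$$

Hence

$$H=2\sqrt f\;\mu\partial_\mu T\big|_{q_p}+\text{const}. \tag{9}$$

The next three identities are versions of the relations of [5,9]. We derive them in the present normalization.

**1) The $\tau_2$-relation.** Let $\tau(t)=(-\mu_p)^{-N}\,\mathrm{tr}\,L_1\cdots L_N$, where

$$L=\begin{pmatrix}t-\omega x_p^2\sigma&(\omega x_p\sigma-y_p)\Gamma^{-1}\\ \mu_p^2t\,(y_p-x_p\sigma)\Gamma&\mu_p^2(t\sigma-y_p^2)\end{pmatrix},$$

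and let

$$a=\mu_p(t_p-t)\frac{y_p-y}{x_p-y},\qquad b=\frac{\omega(t_p-t)^2}{a},\qquad a'=\frac\omega{\mu_p}(t_p-t)\frac{x_p-x}{y_p-\omega x}.$$

Then, at fixed $\mu$,

$$\tau(t)\,T(x,y)=a^N\,T(x,\omega y)+\omega^Q\,b(x,y/\omega)^N\,T(x,y/\omega), \tag{10}$$

$$a^N\,T(x,\omega y)=\omega^Q\,a'^{\,N}\,T(\omega x,y). \tag{11}$$

To see this, fix in the product $\tau T$ the total charge carried across each bond. Consider a site which receives charge $k$ from the left and retains charge $r$. It contributes $U(k)V(r)$ times the matrix

$$\mathrm{diag}\Big(1,\frac{U(k-1)}{U(k)}\Big)\;L\big|_{\sigma=\omega^{r+k},\,\Gamma=1}\;\mathrm{diag}\Big(1,\frac{V(r+1)}{V(r)}\Big).$$

All these matrices have the eigenvector $(1,\,x\mu_p/\mu)^T$, so they are simultaneously triangular. The eigenvalue $e_1$ of this vector, and the other eigenvalue $e_2$ obtained from the determinant, are

$$e_1=\omega^{r+1}(t_p-t)\frac{x-\omega^kx_p}{y_p-\omega^{r+1}x},\qquad e_2=\omega^k\Big(t_p-\frac t\omega\Big)\frac{y-\omega^{r+1}x_p}{y_p-\omega^{k-1}y}.$$

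The products defining $U$ and $V$ telescope to give

$$\begin{aligned}-e_1U(k)V(r)/\mu_p&=a\,[U(k-1)V(r+1)]_{y\to\omega y}=\omega^{r+k}a'\,[U(k)V(r)]_{x\to\omega x},\\ -e_2U(k)V(r)/\mu_p&=\omega^{r+k}\,[b\,U(k)V(r)]_{y\to y/\omega}.\end{aligned}$$

Multiplying over the sites and summing over the bond charges yields (10) and (11).

**2) The inversion relation.** Near $q_p$,

$$\begin{gathered}T(x,y,\mu)\,T(y,\omega x,1/\mu)=D^N\mathcal S+O\big((z-w)^N\big),\\ D=\frac{n(x_p-x)(y_p-y)(t_p^n-t^n)}{(x_p^n-x^n)(y_p^n-y^n)(t_p-t)}.\end{gathered} \tag{12}$$

Denote the weights of the second factor by $\hat U,\hat V$. Then $\hat U=1/V$ and

$$\sum_kU(k)\hat V(k+l)=D\,\delta_{l,0}.$$

For $l=0$ this follows by partial fractions, since the summand is $\omega^k(x-x_p)(y_p-y)/[(x-\omega^kx_p)(y_p-\omega^ky)]$. For general $l$ the summand $s_k$ obeys

$$\omega^{-k}(x-\omega^kx_p)(y_p-\omega^{k+l}y)\,s_k=\omega^{1-k}(y_p-\omega^{k-1}y)(x-\omega^{k+l-1}x_p)\,s_{k-1}.$$

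Summing over $k$ gives $(t-t_p)(1-\omega^l)\sum_ks_k=0$.

The product in (12) sends $\{m_j\}$ to $\{m_{j-1}-l_{j-1}+l_j\}$, summed over all $l_j\in Z_n$, with weight

$$\prod_j\sum_kU(k)\hat V(k+l_j)\,\frac{V(m_j-l_j-k+l_{j+1})}{V(m_j-l_j-k)}.$$

If $l_{j+1}=0$, the $j$-th factor forces $l_j=0$. So either all $l_j$ vanish, which gives $D^N\mathcal S$, or none does. In the second case all $N$ factors vanish at $q_p$, where $U(k)=\hat V(k)=\delta_{k,0}$. This proves (12).

**3) The Wronskian.** By (8) the $T(q)$ are normal. From now on $T(q)$ denotes the eigenvalue on a joint eigenvector, which by (10) is also an eigenvector of $\tau(t)$. A tilde denotes the substitution $(x,y,\mu)\to(y,x,1/\mu)$. Put $\beta=(z-w)/(1-zw)$, so that $\tilde\beta=1/\beta$. For $w^2\ne1$ we claim

$$\Big(\frac\beta{\tilde D}\Big)^N\,T(x,\omega y,\mu)\,\tilde T-\frac{T\;T(y,\omega x,1/\mu)}{(\beta D)^N}=e^{-iP}(\beta^N-\beta^{-N}). \tag{13}$$

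By (11), the ratio $K=a^NT(x,\omega y)/T(x,y)$ depends only on $t$ and $z$. By (10), $\tau(\omega t)=K(\omega t,z)+\omega^Q(ab)^N/K(t,z)$. Under $y\to\omega y$, the quantities $K-\tilde K$, $T$ and $\tilde T$ are therefore multiplied by

$$\omega^Q(ab)^N/(K\tilde K),\qquad K/a^N,\qquad \omega^{-Q}\tilde K/\tilde a'^{\,N},$$

respectively. Since $b/\tilde a'=(y_p-\omega y)/(y_p-y)$, the function

$$W=\frac{T\tilde T\,(K-\tilde K)}{[\mu_p(y_p-x)(y_p-y)]^N}=X^N\,T(x,\omega y,\mu)\,\tilde T-\tilde X^N\,T\;T(y,\omega x,1/\mu)$$

is invariant. Here

$$\tilde X=\frac{t_p-t}{(x_p-x)(y_p-y)}=\frac n{\lambda\beta D}.$$

$W$ is also invariant under $\mu\to\omega\mu$ and odd under the tilde. Hence it is a rational function of $z$, odd under $z\to1/z$. The weights, $X$ and $\tilde X$ are finite except over $z=w^{\pm1}$; in particular they are finite over $z=0,\infty$.

Near $q_p$ the first term of $W$ is regular, and (12) evaluates the second. Thus $W-(n/\lambda)^Ne^{-iP}(\beta^N-\beta^{-N})$ is regular at $w$. Being odd, it has no poles at all, and so it vanishes. This is (13).

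## 4. Size of the finite-chain corrections

We now restrict to $|z|<1/\lambda$ and take for $x$ the principal root $x(z)=(1-\lambda z)^{1/n}$. Then $z=\lambda/(1-y^n)$, and $y$ ranges over a domain $\Omega$ of the Riemann sphere which contains $\infty$. The weights have no poles there. The map $y\mapsto t$ takes the part $|z|<1$ conformally onto the sphere cut along the segments $\omega^j\mathcal C$, where

$$\mathcal C=[(1-\lambda)^{2/n},(1+\lambda)^{2/n}].$$

Over the annulus $\lambda<|z|<1/\lambda$ there are $n$ sheets,

$$y=\omega^jx(1/z),\qquad t=\omega^j\Delta(z),\qquad \Delta(z)=x(z)\,x(1/z).$$

For a function $u$ on $\Omega$ we write $u_j(z)$ for its restriction to sheet $j\in Z_n$, and $\tilde u_j(z)=u_j(1/z)$. The symbol $[\ \cdot\ ]_+$ denotes the part of a Laurent series with positive powers.

**1) Removing the bulk factor.** For $\zeta=e^{i\theta'}$ put

$$R(y,\zeta)=\frac{\Delta(\zeta)-t}{(x(\zeta)-y)\,(x(1/\zeta)-y)}.$$

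Numerator and denominator have the same zeros in $\Omega$, namely $z=\zeta^{\pm1}$ on sheet 0. Also $R$ is even in $\theta'$, and $\prod_jR(\omega^jy,\zeta)=z/\lambda$. Hence $\log h=-i\mathcal H\log R$ is holomorphic on $\Omega$, and $\sum_j\log h(\omega^jy)=0$.

For $|z|<1$ the logarithm of the denominator of $R$ is already split into positive and negative powers of $\zeta$. This gives

$$\begin{gathered}A:=ah=\mu_p(t_p-t)\,e^{-G(t)},\qquad B:=\frac bh=\frac\omega{\mu_p}(t_p-t)\,e^{G(t)},\\ G(t)=i\mathcal H\log(\Delta-t).\end{gathered} \tag{14}$$

Up to normalization, $A$ is Baxter's $\tau_2$-function per site [6]. As functions of $t$, both $A$ and $B$ have only the cut $\mathcal C$. So $\tilde A_j=A_j$ and $\tilde B_j=B_j$ for $j\ne0$. From

$$\prod_jA_j=\prod_ja_j=\frac{\lambda(z-w)^2}{zw},\qquad \prod_jB_j=\frac{\lambda(1-zw)^2}{zw} \tag{15}$$

we get $\tilde A_0=\beta^{-2}A_0$ and $\tilde B_0=\beta^2B_0$. Since $a_0/\tilde a_0=X/\tilde X=\beta^2D/\tilde D$, it follows that $h_0/\tilde h_0=\tilde D/D$. Here $D$ is taken on sheet 0, where it has no zeros or poles.

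The function $\kappa=\exp\big(\frac1n\sum_{j=0}^{n-1}j\log h(\omega^jy)\big)$ satisfies $\kappa(\omega y)=h(y)\kappa(y)$. By the last identity, $\kappa_0\tilde\kappa_1/D$ is symmetric under $z\to1/z$. Divide $\kappa$ by $\exp[\log(\kappa_0\tilde\kappa_1/D)]_+$ and by a constant. We then have in addition

$$\kappa_0\tilde\kappa_1=\text{const}\cdot D,\qquad \kappa_0(w)=1.$$

This $\kappa$ is holomorphic and zero-free on $\Omega$, and continuous in $(\lambda,\theta)$. As $\lambda\to0$, $R$ tends to a constant on each sheet $j\ne0$. Hence $\log h\to0$ on these sheets, and by the sum rule also on sheet 0. Since $D\to1$ as well, $\kappa\to1$ uniformly on $|z|\le1$.

For an integer $m\ge0$ with $m\equiv Q \pmod n$, write

$$T=(\mu/\mu_p)^m\,\kappa^N\,u(y). \tag{16}$$

Then $u$ is holomorphic on $\Omega$ apart from a pole of order at most $m$ at $\infty$, and $u_0(w)=1$. Equations (10) and (13) become

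$$\tau(t)\,u(y)=A(y)^Nu(\omega y)+\omega^mB(y/\omega)^Nu(y/\omega), \tag{17}$$

$$\beta^Nu_1\tilde u_0-\beta^{-N}u_0\tilde u_1=\Lambda\,(\beta^N-\beta^{-N}),\qquad \Lambda=u_1(1/w). \tag{18}$$

The value of the constant $\Lambda$ is found by letting $z\to w$.

**2) A closed equation for $u$.** Put $W_j=A_j^Nu_{j+1}\tilde u_j-\tilde A_j^Nu_j\tilde u_{j+1}$. By (17), $W_j=\omega^m(\tilde B_{j-1}/A_{j-1})^NW_{j-1}$, and (18) gives $W_0$. Hence for $1\le j\le n-1$

$$\frac{\tilde u_j}{u_j}-\frac{\tilde u_{j+1}}{u_{j+1}}=\Lambda(\beta^{2N}-1)\frac{\omega^{mj}\epsilon_j^N}{u_ju_{j+1}},\qquad \epsilon_j=\prod_{i=0}^{j-1}\frac{B_i}{A_{i+1}}.$$

Summing these equations and using (18) and $\tilde\epsilon_j=\beta^2\epsilon_j$, we obtain for $1\le j\le n$

$$\frac{\tilde u_j}{\Lambda u_j}=\frac1{u_0u_1}+\sum_{i=1}^{j-1}\frac{\omega^{mi}\epsilon_i^N}{u_iu_{i+1}}+\sum_{i=j}^{n-1}\frac{\omega^{mi}\tilde\epsilon_i^{\,N}}{u_iu_{i+1}}. \tag{19}$$

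After clearing denominators, this is an identity between commuting matrices which are continuous in $\theta$. It therefore holds also for $w^2=1$.

**3) The basic inequality.** Put

$$Y(t)=\frac{B(t)}{A(\omega t)}=\frac\omega{\mu_p^2}\,\frac{t_p-t}{t_p-\omega t}\;e^{G(t)+G(\omega t)}.$$

Comparison with (3) shows that

$$Y(\omega^{-1/2}/\hat v)=e^{-iP(v)}. \tag{20}$$

Since $G(t^*)=-G(t)^*$, we have $|Y(t)\,Y(t^*/\omega)|=1$. In particular $|Y|=1$ on the line $\omega^{-1/2}\mathbb R$.

**Lemma.** *For $0<\lambda<1$ one has $|Y|<1$ in the half-plane $\mathrm{Im}(\omega^{1/2}t)>0$, including both sides of the cut $\mathcal C$.*

*Proof.* By the maximum principle it suffices to treat the cut. For $0<s\le\pi$ let

$$M_s(\xi)=\frac{\sin s}{\cosh\xi-\cos s},\qquad I_s(\xi)=\log\Big|\frac{1-e^{\xi+is}}{1-e^\xi}\Big|=\frac12\int_0^sM_{s'}(\xi)\,ds'.$$

Their Fourier transforms are

$$\frac{2\pi\sinh(\pi-s)k}{\sinh\pi k}\qquad\text{and}\qquad\frac{\pi\,[\cosh\pi k-\cosh(\pi-s)k]}{k\sinh\pi k}.$$

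Thus $\chi_*(\xi)=I_\pi(n\xi/2)$ has transform $(\pi/k)\tanh\gamma k$, and

$$\chi_*+\frac1{2\pi}M_{2\gamma}*\chi_*=I_{2\gamma}. \tag{21}$$

Indeed, both sides have transform $2\pi\sinh(\gamma k)\sinh((\pi-\gamma)k)/(k\sinh\pi k)$.

The function $\mathrm{Re}\,G$ is harmonic off $\mathcal C$ and odd under complex conjugation. It vanishes at $\infty$ and on $\mathbb R\setminus\mathcal C$. It is bounded except for a possible logarithmic singularity at $t_p$, because $\log h$ is bounded.

By (14) and (15), $\sum_j\mathrm{Re}\,G(\omega^jt)=-\log|\beta|$. For real $t$ the terms with $j\ne0$ sum to zero by oddness. Put $\chi(\xi)=|\mathrm{Re}\,G(t_pe^\xi\pm i0)|$. At the point $t_pe^\xi=f(\theta')^{1/n}$ of the cut we then have

$$\chi=\Big|\log|\beta(e^{i\theta'})|\Big|=I_\pi\Big(\log\Big|\frac{\tan(\theta'/2)}{\tan(\theta/2)}\Big|\Big),\qquad \chi_*=I_\pi\Big(\frac12\log\frac{f(\theta')}{f(\theta)}\Big).$$

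Both $f(\theta')=(1-\lambda)^2+4\lambda\sin^2(\theta'/2)$ and $\tan^2(\theta'/2)/f(\theta')$ increase on $(0,\pi)$, while $I_\pi(\xi)$ decreases in $|\xi|$. Therefore $\chi\le\chi_*$ on the cut. Off the cut, $\chi=0<\chi_*$.

Poisson's formula in the upper half-plane gives $|\mathrm{Re}\,G(\omega t_pe^\xi)|\le\frac1{2\pi}(M_{2\gamma}*\chi)(\xi)$. With (21) we conclude that on the cut

$$\log|Y|\le\chi+\frac1{2\pi}M_{2\gamma}*\chi-I_{2\gamma}\le-\frac1{2\pi}M_{2\gamma}*(\chi_*-\chi)<0.$$

The last bound extends to $\xi=0$ by continuity. $\square$

Part (a) of the Theorem follows. The function $Y$ is analytic on the line $\omega^{-1/2}\mathbb R$, including $\infty$. It has modulus 1 there and modulus less than 1 on one side, so its derivative cannot vanish on the line. By (20), $P$ has no critical point, and by (3) it increases by $2\pi$ as $v$ runs over $\mathbb R$. For $\lambda=0$ the statement is explicit.

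The Lemma also bounds $\epsilon_j=\prod_{i<j}Y(\omega^i\Delta)$ on $|z|=1$. A factor with $i>(n-1)/2$ cancels in modulus against the factor with index $n-1-i$, which lies between $1$ and $i-1$. All other factors have modulus at most 1, and the factor $i=0$ has modulus less than 1. Hence $|\epsilon_j|<1$ on the unit circle.

Moreover, (15) shows that $B_0$, and with it $\epsilon_j$, is $O(\lambda)$ as $\lambda\to0$. By compactness there are $c>0$ and $\rho<1$, with $\rho^2>\max(\lambda_0,\frac12)$, such that

$$|\epsilon_j(z)|\le\lambda^c\qquad\text{for }\rho^2\le|z|\le\rho^{-2},\quad 0<\lambda\le\lambda_0,\quad|\theta|\le\pi. \tag{22}$$

## 5. Proof of the Rapidity–Momentum Relation

Regard $\ell_v$ as a function of $z$ through $\nu=\hat v\Delta(z)$. For $\mathbf v=(v_1,\dots,v_m)$ near the real axis define

$$F_v(t)=1-\omega^{-1/2}\hat v\,t,\qquad g_v(z)=e^{-[\ell_v]_+},\qquad u^{\mathbf v}=\prod_{k=1}^m\frac{F_{v_k}(t)\,g_{v_k}(z)}{F_{v_k}(t_p)\,g_{v_k}(w)}. \tag{23}$$

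Note that $F_v(\Delta)F_v(\omega\Delta)=e^{\ell_v}$. The function $u^{\mathbf v}$ is regular also at $v_k=\infty$, and distances between rapidities are measured on the Riemann sphere.

Let $u^\circ=u^{\mathbf v^\circ}$, where $P(v_k^\circ)=p_k$. We include the cases $m=0$, where $u^\circ=1$, and $m=1$, where $p_1=p$. Put

$$\|u\|=\sup_{|z|\le1}\frac{|u|}{(1+|t|)^m}.$$

We write $\approx$ for equality up to $C\lambda^{cN}$. The constants may change from line to line. They do not depend on $N$, $\lambda$ or $\theta$, nor on $p$ when $m=1$. Throughout, $N$ is sufficiently large.

We show that $u$ is close to $u^\circ$ for small $\lambda$, and that (19) prevents it from moving away as $\lambda$ grows.

**1) The limit $\lambda\to0$.** The matrices $T(q)$ with $|\mu|=1$ on the $n$ sheets are analytic in $\lambda\in(-1,1)$. By (8), their hermitian and antihermitian parts commute. Rellich's theorem [14] states that an analytic hermitian matrix has an analytic orthonormal eigenbasis. Applying it successively gives an orthonormal joint eigenbasis $\psi(\lambda)$, analytic on $[0,1)$. By (9) each $\psi(0)$ has a definite value $\mathcal N=m$, and we use this $m$ in (16).

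Consider a term of (7) whose final state has $\mathcal N=m$. Take $k_j$ and $r_j\equiv m_j-k_j$ in $\{0,\dots,n-1\}$. The term carries $\mu^m$, and one further factor $z$ for each $j$ with $r_j+k_{j-1}\ge n$. For such $j$, the product $V(r_j)U(k_{j-1})$ contains

$$z\prod_{i=1}^{r_j}(y-\omega^ix_p)\prod_{i=r_j+1}^n(y-\omega^iy_p)=z(y^n-1)+O(\lambda)=O(\lambda),$$

uniformly on $|z|\le1$. These terms disappear in the limit.

Now project the eigenvalue equation for $\psi(\lambda)$ onto $\mathcal N=m$ and let $\lambda\to0$ at fixed $N$. We find $\|u-F^0\|\to0$, where $F^0(t)$ is a polynomial of degree at most $m$. It is the eigenvalue on $\psi(0)$ of the limiting operator $\mathcal T(t)$ on the space $\mathcal N=m$.

Under $\mathcal T(t)$, an isolated unit charge stays with amplitude $(t-\omega)/(1-\omega)$ and hops to the right with amplitude $\mu_p^2(1-t)/(1-\omega)$. For $m=1$ and momentum $p$ this gives

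$$F^0=\frac{t-\omega+\mu_p^2e^{-ip}(1-t)}{1-\omega}=\frac{F_v(t)}{F_v(1)},\qquad e^{-ip}=\mu_p^{-2}\,\frac{1-\omega^{1/2}v}{1-\omega^{-1/2}v}.$$

This is $u^\circ$ at $\lambda=0$. For $m=0$ we have $F^0=1$.

For $m\ge2$, take $m$ plane waves with momenta $p_k$, cut off to well separated intervals of length about $N/2m$. Their product is an eigenvector of $\mathcal T(t)$ with eigenvalue $u^\circ|_{\lambda=0}$, up to a relative error $O(N^{-1/2})$ in each coefficient of $t$. Expanding it in the orthonormal basis $\psi(0)$ shows that some basis vector has $F^0=u^\circ|_{\lambda=0}+O(N^{-1/2})$. We follow this vector.

In steps 2)–4) we fix a small $\eta>0$, independent of $N$, and consider values of $\lambda$ for which

$$\|u-u^\circ\|\le\eta. \tag{24}$$

**2) Dropping the small terms.** On $\rho^2\le|z|\le1$, condition (24) bounds all $|u_j|$ from above. It bounds $|u_0|$, $|u_1|$ and $|\Lambda|$ from below, since $|\arg\Delta|<\gamma$. Other $u_j$ may vanish, so the denominators in (19) need care.

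The function $\Pi(z)=z^m\prod_ju(\omega^jy)$ is holomorphic and uniformly bounded on $|z|\le1$. Choose a point with $|t|=2$ such that all $\omega^jt$ stay away from the zeros of $u^\circ$. It lies over a point $z_0$ with $c\lambda\le|z_0|\le1/5$, and $|\Pi(z_0)|\ge c\lambda^m$. By the Poisson–Jensen inequality, the means of $\big|\log|\Pi|\big|$ over the circles $|z|=\rho^2$ and $|z|=1$ are at most $C\log(1/\lambda)$.

Let $d_j=\tilde u_ju_0u_1-\Lambda u_j$. By (19) and (22), $d_j\Pi\approx0$ on these two circles. The function $\log|d_j|$ is subharmonic between them, and harmonic measure seen from $|z|=\rho$ has bounded density. Hence $|d_j|\le C\lambda^{cN-C}$ on $|z|=\rho$. In other words,

$$\tilde u_j\,\Phi\approx u_j,\qquad \Phi=u_0u_1/\Lambda. \tag{25}$$

In particular, all $u_j$ are bounded on the annulus $\mathcal A=\{\rho\le|z|\le1/\rho\}$. The cases $j=0$ and $j=1$ of (25) say that

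$$u_1\tilde u_0\approx\Lambda \tag{26}$$

on the inner and the outer boundary of $\mathcal A$, respectively. By the maximum principle (26) holds on all of $\mathcal A$. Thus $\Phi\tilde\Phi\approx1$ on $\mathcal A$ and $\Phi(1)\approx1$. Applying the tilde to (25) and multiplying by $\Phi$ gives (25) on the outer boundary, and hence on all of $\mathcal A$.

**3) Solving the reduced equation.** By (24), $\Phi$ has winding number zero, because $u_0^\circ u_1^\circ$ is a constant multiple of $\prod_kg_{v_k^\circ}/\tilde g_{v_k^\circ}$. Put $g=\exp[\log\Phi]_+$. Since $\log\Phi+\log\tilde\Phi\approx0$, we have $\Phi\approx g/\tilde g$. Here and below we shrink $\mathcal A$ slightly whenever a Laurent series is split. Equation (25) now says that each $(u/g)_j$ is approximately symmetric under $z\to1/z$.

Decompose

$$u/g=\sum_{i=0}^{n-1}t^if_i(z).$$

The $f_i$ are holomorphic on the punctured disc, are $O(|t|^{m-i})$ as $z\to0$, and satisfy $f_i\approx\tilde f_i$ on $\mathcal A$. The function $f_i-[f_i-\tilde f_i]_+$ is a symmetric Laurent polynomial, and therefore a polynomial in $t^n=1+\lambda^2-\lambda(z+1/z)$. Since $|z|(1+|t|)^n$ is bounded, it follows that

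$$u/g\approx F(t) \tag{27}$$

on the disc and on $\mathcal A$, where $F$ is a polynomial of degree at most $m$. By construction $F$ is continuous in $\lambda$.

The Fourier coefficients of $\log\Phi$ differ by $O(\|u-u^\circ\|)$ from those belonging to $u^\circ$. So $g$ is equally close to $\prod_kg_{v_k^\circ}$ on $|z|\le1/5$. Comparing (27) with $u^\circ$ on $|t|=2$, and using that the $v_k^\circ$ are distinct, we obtain

$$F\propto\prod_kF_{v_k},\qquad v_k=v_k^\circ+O\big(\|u-u^\circ\|+\lambda^{cN}\big).$$

The $v_k$ are continuous in $\lambda$, and at this stage they may be complex. By (26), $F(\Delta)F(\omega\Delta)\,g\tilde g\approx\Lambda$, and therefore $g\approx\prod_kg_{v_k}$. With $u_0(w)=1$ this gives

$$u\approx u^{\mathbf v}, \tag{28}$$

both in norm and on $\mathcal A$.

**4) Quantization of the rapidities.** Let $t_k=\omega^{1/2}/\hat v_k$ be a zero of $F$. By (27) and Rouché's theorem, $u$ has a zero $y_k$ with $t(y_k)\approx t_k$. This remains true if $t_k$ lies on or near a cut, because $t$ changes by at least $c\lambda$ between $|z|=1$ and the outer boundary of $\mathcal A$.

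The left side of (17) vanishes at $y_k$, so

$$Y\big(t(y_k)/\omega\big)^N=-\omega^{-m}\,\frac{u(\omega y_k)}{u(y_k/\omega)}.$$

The factor $g$ cancels in the ratio. Inserting (20) and (27) gives

$$e^{iNP(v_k)}\approx\prod_{l\ne k}\frac{\omega v_k-v_l}{v_k-\omega v_l}. \tag{29}$$

If $t_k$ is close to $0$ or $\infty$, one first factors the simple zero out of $u/g$, in the local coordinate $t$ or $1/t$. Cauchy's estimate then gives the same result.

If $y_k$ is exactly $0$ or $\infty$, we use that $L(0)$ and the coefficient of $t$ in $L$ are triangular. This gives $\tau(0)=A(0)^N+\omega^mB(0)^N$, and the coefficient of $t^N$ in $\tau$ is $(-1)^N(\omega^m\mu_p^N+\mu_p^{-N})$. Comparison with (17) yields $Y(0)^N=\omega^{1-m}$ or $Y(\infty)^N=\omega^{m-1}$, respectively. This is again (29).

**5) Continuation in $\lambda$.** By step 1), condition (24) holds on some interval $0<\lambda\le\lambda_1$. On it, the right side of (29) is within $O(\eta)$ of its value at $\mathbf v^\circ$. That value has modulus one, does not depend on $N$, and is continuous on the rectangle $[0,\lambda_0]\times[-\pi,\pi]$. So it has a bounded continuous argument.

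Hence $NP(v_k)$ varies only by $O(1)$ on the interval. With the initial values from step 1),

$$P(v_k)=p_k+O(N^{-1/2}).$$

By (28), $\|u-u^\circ\|=O(N^{-1/2})<\eta/2$ on the whole interval. This norm is continuous in $\lambda$, so it can never reach $\eta$. Therefore (24), (28) and (29) hold for all $0<\lambda\le\lambda_0$.

For $m=1$, equation (29) reads $e^{iNP(v)}\approx1$, and $P(v)\to p$ as $\lambda\to0$. By continuity $P(v)\approx p$, and we may replace $v$ by the exact solution of $P(v)=p$.

For $m\ge2$, take logarithms in (6) and divide by $N$. In the variables $P(v_k)$ this is a fixed-point equation with Lipschitz constant $O(1/N)$ on a complex neighbourhood of $(p_1,\dots,p_m)$. By (29), our $\mathbf v$ is within $C\lambda^{cN}$ of its unique solution. This solution is real, because the equation is invariant under complex conjugation. We replace $\mathbf v$ by it.

The product of the equations (6) shows that $\sum_kP(v_k)\in\frac{2\pi}N\mathbb Z$, so this sum does not depend on $\lambda$. At $\lambda=0$, (8) gives the eigenvalue of $\mathcal S$ as $\mu_p^{-2m}F^0(\omega)=\prod_ke^{-iP(v_k)}$. The sum is therefore the momentum of the level.

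**6) The energy.** On $z=e^{i\theta'}$ we have $[\ell_v]_+=\frac12(\ell_v+i\mathcal H\ell_v)+\text{const}$, with $\mathcal H\ell_v$ evaluated at $\theta'$. For real $v$ we also have $|F_v(\Delta)|=e^{\ell_v/2}$. On sheet 0 it follows that

$$\log\big(\mu\,F_v\,g_v\big)=\frac i2\,P(v)\big|_{\theta\to\theta'}+\text{const}.$$

Insert (16) and (28) into (9), with $\mu\partial_\mu=-in\,\partial_{\theta'}$. Equation (28) may be differentiated because it holds on an annulus around the unit circle. The contribution of $\kappa^N$ is the same for all levels and cancels in $E-E_0$. We are left with

$$E-E_0\approx n\sqrt f\,\sum_k\partial_\theta P(v_k)=\sum_k\mathcal E(v_k).$$

The case $\lambda=0$ follows by continuity. This proves (b) and (c). $\square$

## 6. Comparison with the conjectured relation

The formula proposed in eq. (16) of [8] is

$$\nu_p=-\frac{\sin\frac12(P-P_0)}{\sin\frac12(P-P_\infty)},\qquad P_0=\frac{2(\varphi-\phi)}n,\qquad P_\infty=2\pi-\frac{2(\varphi+\phi)}n.$$

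Solved for $P$, it reads

$$P_{\rm conj}=\frac{2\theta}n+2\arg\big(1-e^{-2i\varphi/n}\nu_p\big)=\frac{2\theta}n+2\arg\big(1-\omega^{-1/2}\hat v\,y_p^2\big).$$

**1) Where it is exact.** For $\theta=0$ the last term of (3) vanishes, so $P=P_{\rm conj}$ on the superintegrable line. For all $\lambda$ and $\theta$ we have $P(0)=P_0$. As $v\to+\infty$,

$$\mathcal H\ell_v\to\frac4n\arg(1-\lambda w)=\frac4n\Big(\varphi-\frac\pi2\Big),$$

which gives $P(+\infty)=P_\infty$. Both end values are thus exact for every $\lambda<1$.

**2) High temperature.** Let $J(s)=\log(1-\omega^{-1/2}\hat v\,e^s)$. Then

$$P=\frac{2\theta}n+2\,\mathrm{Im}\,(1-i\mathcal H)J(\log\Delta),\qquad P_{\rm conj}=\frac{2\theta}n+2\,\mathrm{Im}\,J(2\log y_p).$$

The operator $1-i\mathcal H$ removes positive powers of $\zeta$, keeps the constant term and doubles negative powers. Since $\log\Delta=\log x(\zeta)+\log x(1/\zeta)$ with $\log x(\zeta)=-\lambda\zeta/n+O(\lambda^2)$,

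$$(1-i\mathcal H)J(\log\Delta)=J(0)+2J'(0)\log y_p+\frac{\lambda^2}{n^2}J''(0)(1+w^{-2})+O(\lambda^3).$$

In $J(2\log y_p)$ the factor $1+w^{-2}$ is replaced by $2w^{-2}$. Therefore, uniformly in $v$ and $\theta$,

$$P-P_{\rm conj}=-\frac{4\lambda^2}{n^2}\,\sin\theta\;\mathrm{Re}\,\frac{e^{-i\theta}\,\omega^{-1/2}v}{(1-\omega^{-1/2}v)^2}+O(\lambda^3). \tag{30}$$

This proves the conjecture for $\lambda\to0$. It also shows that the conjectured formula holds to one further order, and in general to no more.

**3) The parafermionic corner.** Let $\phi=0$ and $\lambda\to1$. Then $\cos\theta=\lambda$ and $\nu_p=v$. Substitute $\theta'=\theta s$ in (3), so that $\nu\to v|s|^{2/n}$. After subtracting $\ell_v(\theta)$, the integrand is dominated by $C|\log s|/|1-s^2|$. Hence $\mathcal H\ell_v$ tends to the Hilbert transform on the real line, at $s=1$, of $2\log|\Xi(s)|$, where

$$\Xi(s)=1-v(-is)^{2/n}.$$

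For $v<0$, $\Xi$ has no zero in the upper half-plane, and the transform is $2\arg\Xi(1)$. For $v>0$ it has the single zero $is_0$, with $s_0=v^{-n/2}$. Removing this zero with the factor $(s_0-is)/(s_0+is)$ gives the transform $2\arg\Xi(1)-4\arctan(1/s_0)$. Since $\Xi(1)=1-\omega^{-1/2}v$, we obtain

$$P(v)\;\longrightarrow\;\begin{cases}4\arctan v^{n/2},&v>0,\\ 0,&v<0.\end{cases} \tag{31}$$

So the negative rapidities collapse to a single momentum, and $v=\tan^{2/n}(P/4)$ on the rest of the Brillouin zone. For $n=3$ both features were found numerically in [8], where the conjectured formula could not account for them.

## 7. Conclusions

Equation (3) supplies the momentum for the McCoy–Roan gap throughout the hermitian range with $\lambda<1$. By (4), the gap is proportional to the derivative of this momentum with respect to the chiral angle $\theta$. The two functions give actual levels of the finite chain up to $O(\lambda^{cN})$, and several particles are quantized by (6). The proof reaches every $\lambda<1$ because the boundary values of $\mathrm{Re}\,G$ are dominated by the function $\chi_*$, for which (21) is an equality.

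Our levels are labelled by continuation from $\lambda=0$. We have not shown that they remain the lowest in their sectors for every $\lambda<1$, and in the incommensurate phase $E_0$ is not the ground state. Bound states with $Q\ge2$ and the non-hermitian region are not treated here.

## References

1. S. Ostlund, Phys. Rev. B 24 (1981) 398; D. A. Huse, Phys. Rev. B 24 (1981) 5180.
2. G. von Gehlen and V. Rittenberg, Nucl. Phys. B 257 (1985) 351.
3. H. Au-Yang, B. M. McCoy, J. H. H. Perk, S. Tang and M.-L. Yan, Phys. Lett. A 123 (1987) 219; R. J. Baxter, J. H. H. Perk and H. Au-Yang, Phys. Lett. A 128 (1988) 138.
4. G. Albertini, B. M. McCoy and J. H. H. Perk, Adv. Stud. Pure Math. 19 (1989) 1; S. Dasmahapatra, R. Kedem and B. M. McCoy, hep-th/9204003.
5. V. V. Bazhanov and Yu. G. Stroganov, J. Stat. Phys. 59 (1990) 799; R. J. Baxter, V. V. Bazhanov and J. H. H. Perk, Int. J. Mod. Phys. B 4 (1990) 803.
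6. R. J. Baxter, Phys. Lett. A 146 (1990) 110; cond-mat/0212075.
7. B. M. McCoy and S.-S. Roan, Phys. Lett. A 150 (1990) 347; B. M. McCoy, in *Special Functions*, ICM-90 Satellite Conference Proceedings (Springer, 1991).
8. G. von Gehlen, *Integrable $Z_n$-Chiral Potts Model: The Missing Rapidity-Momentum Relation*, hep-th/9601001.
9. R. J. Baxter, J. Stat. Phys. 73 (1993) 461; J. Phys. A 27 (1994) 1837.
10. M. J. O'Rourke and R. J. Baxter, J. Stat. Phys. 82 (1996) 1.
11. R. Kedem and B. M. McCoy, hep-th/9405089.
12. G. von Gehlen and A. Honecker, hep-th/9409170.
13. D. A. Yarotsky, math-ph/0411042.
14. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II, §6.
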